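\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathbb L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cW}{\mathcal W}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\tU}{\widetilde U}
\newcommand{\tP}{\widetilde P}
\newcommand{\bU}{\mathbf U}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Rem}{Rem}

\begin{document}

\begin{center}
{\bf\Large Affine Quiver $W$-Algebras and the Elliptic Cohomology\\[1mm] of Instanton Moduli Spaces}
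\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We prove a six-dimensional Alday--Gaiotto--Tachikawa correspondence in the geometric form known for cohomology and $K$-theory. For every $r\ge1$, the Kimura--Pestun $W$-algebra of the affine quiver $\widehat A_{r-1}$ acts by explicit Hecke operators on the localized equivariant elliptic cohomology of the moduli spaces of rank $r$ instantons, and the result is its irreducible Fock module. The elliptic Ext operator is the unique vertex operator between two such modules. Hence the instanton partition functions of the anomaly-free 6d linear and circular $U(r)$ quiver theories are conformal blocks of this algebra. For $r=1$, the current studied by Konno and Oshima is itself an elliptic Ext operator, so its normalized matrix elements in a suitable basis are products of theta functions.
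\end{abstract}

\section{Introduction}

Our purpose is to find the algebra which does for the elliptic cohomology of instanton moduli spaces what the $W$-algebra of $\mathfrak{gl}_r$ does for their ordinary cohomology, and to prove the resulting Alday--Gaiotto--Tachikawa (AGT) correspondence \cite{AGT}. The answer is the affine quiver $W$-algebra $\cW=W_{q_1,q_2}(\Gamma(\widehat A_{r-1}))$ of Kimura and Pestun \cite{KP}.

Let $\mathfrak M(r,n)$ be the moduli space of framed torsion-free sheaves on $\mathbb P^2$ of rank $r$ with $c_2=n$. The geometric form of the AGT correspondence consists of three statements.
\begin{itemize}
\item[a)] A $W$-algebra acts by correspondences on the sum over $n$ of the localized equivariant cohomology groups of $\mathfrak M(r,n)$.
\item[b)] This representation is a generic Fock module.
\item[c)] The Ext operator \cite{CO}, from which the partition functions with matter are built, is a vertex operator determined by its commutation relations with the $W$-algebra.
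\end{itemize}
In ordinary cohomology, a) and b) are theorems of Schiffmann--Vasserot \cite{SV} and Maulik--Okounkov \cite{MO}; for c) see \cite{CO,AFLT,Ne1}. In $K$-theory one needs the deformed $W$-algebra, and the three statements are due to Negu\c t \cite{Ne2,Ne3}, after \cite{CNO} in rank one. An algebraic form of c) was conjectured in \cite{AFHKSY} and proved by Fukuda, Ohkubo and Shiraishi \cite{FOS}.

In the elliptic case there are three relevant lines of work.
\begin{itemize}
\item[1)] Elliptic quantum groups act on elliptic cohomology \cite{AO,YZ,KS}. Konno and Oshima \cite{KO} introduced the elliptic quantum toroidal algebra of $\mathfrak{gl}_1$ and conjectured that its level $(0,1)$ representation comes from Hilbert schemes. From its level $(1,N)$ representation they obtained the $W$-algebra of $\widehat A_0$, and they wrote the elliptic genera of $\mathfrak M(r,n)$ as a trace of $r$ currents.
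\item[2)] Elliptic Virasoro and $W$-algebras \cite{Nieri,IKY,KP2} give 6d partition functions as free field correlators. They act on doubled Fock spaces.
\item[3)] Fibre--base duality equates the partition functions of 6d linear quivers and 5d circular quivers \cite{HIKLV,HKLV,HI}. A case with special masses is derived from \cite{FOS} in \cite{FOS2}.
\end{itemize}
The links to $W$-algebras in these works are equalities of correlation functions. To our knowledge, a)--c) have not been established in elliptic cohomology for any $W$-algebra.

We prove all three, for every $r$ and generic parameters (Theorem \ref{main}). Let $T_k(x)=\sum_nT_{k,n}x^{-n}$, $k\in\Z$, be the currents of $\cW$ on its Fock module $\cF_u$, and let $\cE_u$ be the localized elliptic cohomology. We define operators $W_n(y)$ on $\cE_u$ as sums of products of Hecke operators, and construct an isomorphism $S_u:\cF_u\to\cE_u$ with
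\[
S_u\Bigl(\sum_{k\in\Z}T_{k,n}(-y)^{-k}\Bigr)S_u^{-1}=C\,W_n(y)
\]
for an explicit scalar $C$. Under this isomorphism the elliptic Ext operator becomes the unique normalized solution of
\[
x\,T_k(x)\,\Phi(v)=-v\,\Phi(v)\,T_k(x)\qquad(k\in\Z).
\]
No theta function enters the definition of $\cW$. The elliptic nome appears as the product of the gauge couplings around the quiver, and the mass of the quiver becomes the K\"ahler parameter of elliptic cohomology.

The operators $W_n(y)$, and the proof that they commute with the Ext operator in this way, are modelled on Negu\c t's LDU formula in $K$-theory \cite{Ne2,Ne3}. Sums of affine $qq$-characters like the one above occur in \cite{GN,Zen}. The only substantial theorem we quote is the $K$-theoretic formula of \cite{FOS}. We use it to derive the duality 3), which we do not claim as new.

The sections are arranged as follows. In \S2 we recall $\cW$. In \S3 we define $W_n(y)$ and the Ext operator. In \S4 we construct the vertex operators of $\cW$ and show their uniqueness, and in \S5 we compute their correlation functions. The main theorem is proved in \S6 and applied in \S7. Appendices A, B and C contain the proofs of Theorem \ref{geo}, Theorem \ref{free} and Proposition \ref{Kth}.

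\section{Affine Quiver $W$-Algebra $W_{q_1,q_2}(\Gamma(\widehat A_{r-1}))$}

Throughout, $r\ge1$ and $q_1,q_2,z\in\C^\times$ are multiplicatively independent. We set
\[
\hbar=q_1q_2,\qquad P=(1-q_1)(1-q_2),\qquad \theta(w)=(w;Q)_\infty(Q/w;Q)_\infty .
\]

\subsection{Characters and partitions}

A \emph{character} is an integral combination $E=\sum n_ww$ of monomials in the parameters, regarded as symbols. Put $E^*=\sum n_ww^{-1}$, $\psi_nE=\sum n_ww^n$, $\rk E=\sum n_w$, $\det E=\prod w^{n_w}$, and
\[
\theta[E]=\prod\theta(w)^{n_w},\qquad
\theta_0[E]=\prod(1-w)^{n_w}=\exp\Bigl(-\sum_{n>0}\frac{\psi_nE}{n}\Bigr).
\]
We also apply $\psi_n$ and the last expression to quotients of characters. We have
\begin{equation}\label{flip}
\theta_0[E]=(-1)^{\rk E}\det E\cdot\theta_0[E^*],\qquad
\theta[E]=\theta_0\Bigl[E+\frac{Q}{1-Q}(E+E^*)\Bigr],
\end{equation}
and the first identity holds for $\theta$ too. Note that $P^*=P/\hbar$. Put
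\[
\zeta(w)=\theta_0[-Pw]=\frac{(1-q_1w)(1-q_2w)}{(1-w)(1-\hbar w)}=\zeta\Bigl(\frac1{\hbar w}\Bigr).
\]

A partition is \emph{placed at} $w$ if its box in row $i$ and column $j$ is identified with the monomial $wq_1^{j-1}q_2^{i-1}$. For a tuple $\la=(\la_1,\dots,\la_r)$ of partitions placed at $u=(u_1,\dots,u_r)$, let
\begin{equation}\label{U}
U_\la=\sum_iu_i-P\sum_{\chi\in\la}\chi=\sum_{\chi\in\Add\la}\chi-\hbar\sum_{\chi\in\Rem\la}\chi ,
\end{equation}
where $\Add\la$ and $\Rem\la$ are the addable and removable boxes. This character has rank $r$ and determinant $\det u=u_1\cdots u_r$. For a second tuple $\mu$ placed at $u'$, let
\begin{equation}\label{E}
E_{\la\mu}=\frac1P\Bigl(\sum_{i,j}u'_j/u_i-U_\la^*U_\mu\Bigr),\qquad\text{so that}\qquad \hbar E_{\la\mu}=E_{\mu\la}^* .
\end{equation}
This is the character of the Ext bundle, of rank $r(|\la|+|\mu|)$, and $E_{\la\la}$ is the tangent character of $\mathfrak M(r,|\la|)$ \cite{NY,CO}. For single partitions placed at $w$ and $w'$,
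\begin{equation}\label{det}
E_{\la\la}=\sum_{\square\in\la}\bigl(q_1^{-a-1}q_2^{\ell}+q_1^{a}q_2^{-\ell-1}\bigr),\qquad
\det E_{\la\mu}=\hbar^{-|\la|}\Bigl(\frac{w'}w\Bigr)^{|\la|+|\mu|}\frac{\tau_\mu}{\tau_\la}.
\end{equation}
Here $a,\ell$ are the arm and leg lengths and $\tau_\la=\prod_{\chi\in\la}\chi/w$. With $(q_1,q_2)=(q,t^{-1})$, the Nekrasov functions of \cite{KO} are $N_{\mu\la}(w'/w)=\theta_0[E_{\la\mu}]$ and $N^\theta_{\mu\la}(w'/w;Q)=\theta[E_{\la\mu}]$.

\subsection{Fock modules}

Let $\LL=\C((\ep))$ and $Q=\ep^r$. A \emph{weight} is a tuple $u$ with $u_i\in\C^\times\ep^i$. We extend it to $i\in\Z$ by $u_{i+r}=Qu_i$, and define $u_{[k]}$ by $u_{[0]}=1$ and $u_{[k]}=u_ku_{[k-1]}$. The gauge couplings are $\mathfrak q_i=u_{i+1}/u_i$, so that $\mathfrak q_1\cdots\mathfrak q_r=Q$. A pair $(u,u')$ is \emph{admissible} if
\[
\det u'=z\det u .
\]
A \emph{chain} is a sequence $u^{(0)},\dots,u^{(N)}$ of weights whose consecutive pairs are admissible.

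Let $\cF_u=\LL[p_{i,n}\mid1\le i\le r,\ n\ge1]$, with $\deg p_{i,n}=n$, degree operator $d$, vacuum $\ket0=1$ and dual vacuum $\bra0$. Extend the index $i$ to $\Z$ by $p_{i+r,n}=z^{-n}p_{i,n}$, and put
\[
\Gamma_-^i[E]=\exp\sum_{n>0}\frac{\psi_nE}{n}\,p_{i,n},\qquad
\Gamma_+^i[F]=\exp\sum_{n>0}(\psi_nF)\frac{\partial}{\partial p_{i,n}} .
\]
Then $\Gamma^i_+[F]\Gamma^i_-[E]=\theta_0[-EF]\,\Gamma^i_-[E]\Gamma^i_+[F]$. For $k\in\Z$ define $Y_k(x)=u_{[k]}Y_k^-(x)Y_k^+(x)$, where
\[
Y_k^-(x)=\prod_{i=k+1}^{k+r}\Gamma_-^i\Bigl[\frac{x}{1-z^{-1}}\Bigr],\qquad
Y_k^+(x)=\prod_{i=k+1}^{k+r}\Gamma_+^i\Bigl[-\frac{P\hbar^{k-i}}{(1-z\hbar^{-r})x}\Bigr].
\]
Cancelling common factors gives
\begin{equation}\label{ratio}
Y^-_{k-1}(x)/Y^-_k(x)=\Gamma_-^k[x],\qquad Y^+_{k-1}(x)/Y^+_k(\hbar x)=\Gamma_+^k[-P^*/x],
\end{equation}
and therefore
\begin{equation}\label{root}
{:}\frac{Y_{k-1}(x)Y_{k+1}(\hbar x)}{Y_k(x)Y_k(\hbar x)}{:}=\mathfrak q_kJ_k(x),\qquad
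J_k(x)=\Gamma_-^k[x]\,\Gamma_-^{k+1}[-\hbar x]\,\Gamma_+^k[-P^*/x]\,\Gamma_+^{k+1}[P^*/x].
\end{equation}
Moreover $Y_k(x)J_l(w)=\zeta(w/x)^{\delta_{kl}}\,{:}Y_k(x)J_l(w){:}$ for $|k-l|<r$, and $Y_{k+r}(zx)=Q^k\det u\cdot Y_k(x)$. These are the relations of the $Y$-operators of \cite{KP} for the cyclic quiver. The masses of the edges have been reduced to the single parameter $z$ by rescaling arguments.

\subsection{Generating functions}

Let $\sigma$ be a new symbol. The exponent of $\sigma$ in a monomial is called its \emph{colour}. Put
\[
q_3=\sigma,\qquad q_4=(\hbar\sigma)^{-1},\qquad \tP=(1-q_3)(1-q_4),\qquad
Y\Bigl[\sum n_{w,l}\,w\sigma^l\Bigr]={:}\prod Y_l(w)^{n_{w,l}}{:}\,.
\]
For a single partition $\la$ placed at $x\sigma^k$, let $\tU_\la$ be the character \eqref{U} formed with $(q_3,q_4)$ in place of $(q_1,q_2)$.

\begin{df}[\cite{Nek,KP}]
The algebra $\cW$ is generated by the modes, acting on all the spaces $\cF_u$, of the $qq$-characters
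\begin{equation}\label{T}
T_k(x)=\sum_{n\in\Z}T_{k,n}x^{-n}=\sum_\la c_\la\,Y[\tU_\la],\qquad
c_\la=\prod_{\square\in\la,\ r\mid h}\zeta\bigl(z^{-h/r}\hbar^{\ell}\bigr),
\end{equation}
where $h=a+\ell+1$ is the hook length of $\square$.
\end{df}

By \eqref{root},
\begin{equation}\label{term}
Y[\tU_\la]={:}\,Y_k(x)\prod_{(i,j)\in\la}\mathfrak q_{k+j-i}\,J_{k+j-i}(\hbar^{-i}x)\,{:}\,.
\end{equation}
Hence the sum converges $\ep$-adically, $T_{k,n}$ lowers the degree by $n$, and
\begin{equation}\label{period}
T_{k+r,n}=Q^kz^n\det u\cdot T_{k,n}.
\end{equation}

\section{Operators on Elliptic Cohomology}

Over a generic value of the equivariant parameters, the elliptic cohomology of $\mathfrak M(r,n)$ reduces to the torus fixed points. As in \cite{SV,MO,Ne2}, we work with this localized theory. Thus $\cE_u$ is the vector space with basis $\ket\la$, where $\la$ runs over $r$-tuples of partitions placed at $u$, and $d\ket\la=|\la|\ket\la$. The covectors are normalized by the intersection pairing
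\[
\langle\la|\mu\rangle=\delta_{\la\mu}\,\theta[E_{\la\la}].
\]
All matrix elements in this section are meromorphic functions for $0<|Q|<1$ and $u\in(\C^\times)^r$. When $u$ is a weight we expand them in $\ep$. They then lie in $\LL$, or in $\C(y)((\ep))$ if a variable $y$ is present.

\subsection{Hecke operators and the currents $W_n(y)$}

Let $\Theta(x)$ be the diagonal operator with eigenvalues $\Theta_\la(x)=\theta[xU_\la^*]$. By \eqref{U}, $\Theta_\la(x)$ has simple zeros at $x=\chi\in\Add\la$ and simple poles at $x=\hbar\chi$, $\chi\in\Rem\la$. It satisfies $\Theta_\la(Qx)=(-x)^{-r}\det u\cdot\Theta_\la(x)$.

Normalize residues by $\res_{x=w}\theta(x/w)^{-1}=1$, and define
\[
e_\chi\ket\la=\res_{x=\chi}\Theta_\la(x)^{-1}\,\ket{\la+\chi},\qquad
f_\chi\ket\la=\res_{x=\chi}\Theta_\la(\hbar x)\,\ket{\la-\chi}.
\]
The result is zero if $\chi$ is not addable, respectively not removable. Up to monomial factors these are the localized push-pull operators of the Hecke correspondence, which consists of pairs of sheaves differing by length one at the origin. The monomial $\chi$ is the weight of its tautological line bundle.

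Let $\phi(x;s)=\theta(x/s)/\bigl(\theta(1/s)\theta(x)\bigr)$, so that $\phi(Qx;s)=s\,\phi(x;s)$ and $\res_{x=1}\phi=1$. Put
\[
\varphi_n(x_1,\dots,x_n;y,s)=\phi(x_1/y;s^n)\prod_{j=2}^n\phi\Bigl(\frac{x_j}{\hbar x_{j-1}};s^{n-j+1}\Bigr),
\]
\[
L_n(y)=\sum\varphi_n(\chi_1,\dots,\chi_n;y,z)\,e_{\chi_n}\cdots e_{\chi_1},\qquad
R_n(y)=\sum\varphi_n(\chi_1,\dots,\chi_n;y,\hbar^r/z)\,f_{\chi_1}\cdots f_{\chi_n}.
\]
The sums run over sequences of boxes for which the operator is nonzero. The box $\hbar\chi$ cannot be added immediately after $\chi$, so the coefficients are finite. We set $L_0=R_0=1$, and $L_n=R_n=0$ for $n<0$.

\begin{df}
For $n\in\Z$,
\begin{equation}\label{W}
W_n(y)=\frac{\det u}{(-y)^r}\sum_{b\ge0}(-1)^b\,L_{b-n}(\hbar^{-b}y)\,\Theta(\hbar^{-b}y)\,R_b(\hbar^{-b}y).
\end{equation}
\end{df}

The sum is finite on each vector, $W_n(y)$ lowers the degree by $n$, and
\begin{equation}\label{Wvac}
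\bra\emptyset W_0(y)\ket\emptyset=\prod_{i=1}^r\theta(u_i/y).
\end{equation}

\subsection{The Ext operator}

For $\det u'=z\det u$, the elliptic Euler class of the Ext bundle defines an operator $\cA$ from $\cE_{u'}$ to the completion of $\cE_u$:
\[
\bra\la\cA\ket\mu=\theta[E_{\la\mu}],\qquad \cA(v)=v^d\cA\,(zv)^{-d}=\sum_{j\in\Z}\cA_jv^{-j}.
\]

\begin{thm}\label{geo}
For all $n\in\Z$ we have $W_{n+1}(y)\,\cA(v)=-v\,\cA(v)\,W_n(y)$.
\end{thm}

The proof is in Appendix A.

\section{The Vertex Operators}

\begin{df}
Let $(u,u')$ be admissible. A vertex operator is a series $\Phi(v)=\sum_j\Phi_jv^{-j}$, with $\Phi_j:\cF_{u'}\to\cF_u$ lowering the degree by $j$, such that for all $k$
\begin{equation}\label{VO}
x\,T_k(x)\Phi(v)=-v\,\Phi(v)T_k(x),\qquad\text{that is,}\qquad T_{k,n+1}\Phi_j=-\Phi_{j+1}T_{k,n}.
\end{equation}
\end{df}

\subsection{Existence}

Put $v_i=v\,u'_{[i]}/u_{[i]}$, so that $v_0=v$ and $v_{i+r}=zv_i$. Let $\nu=(\nu_i)_{i\in\Z}$ run over the $r$-periodic sequences of partitions, with $\nu_i$ placed at $v_i$. Define $V(v)=\sum_\nu\omega_\nu\,\Xi_\nu$, where
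\begin{align*}
\omega_\nu&=\prod_{i=1}^r(u_{i+1}/u'_i)^{|\nu_i|}\;\theta_0\bigl[E_{\nu_{i-1}\nu_i}-E_{\nu_i\nu_i}\bigr],\\
\Xi_\nu&=\prod_{i=1}^r\Gamma_-^i\bigl[(\hbar U_{\nu_{i-1}}-U_{\nu_i})/P\bigr]\,\Gamma_+^i\bigl[U_{\nu_i}^*-U_{\nu_{i-1}}^*\bigr].
\end{align*}
This is a closed loop of the intertwiners of \cite{AFS}. Both products may be taken over any $r$ consecutive values of $i$.

\begin{thm}\label{free}
$V(v)$ is a vertex operator.
\end{thm}

This is an operator form of Nekrasov's regularity of $qq$-characters \cite{Nek,KP}; for $r=1$ see \cite[Theorem 6.17]{KN}. We give a direct proof in Appendix B. From now on we write
\[
Z(u,u')=\bra0V(v)\ket0\in1+\ep\,\C[[\ep]],\qquad \Phi(v)=V(v)/Z(u,u').
\]
Along a chain, $V^a$, $\Phi^a$ and $\cA^a$ denote the operators of the pair $(u^{(a-1)},u^{(a)})$.

\subsection{Uniqueness}

\begin{lem}\label{span}
Each of the following families, with $N\ge0$ and all $n_a\ge1$, spans $\cF_u$:
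\[
T_{k_1,-n_1}\cdots T_{k_N,-n_N}\ket0;\qquad\quad
\Phi^1_{-n_1}\cdots\Phi^N_{-n_N}\ket0\quad\text{for chains starting at }u.
\]
The graded dual is spanned by the covectors $\bra0T_{k_1,n_1}\cdots T_{k_N,n_N}$, and also by the covectors $\bra0\Phi^1_{n_1}\cdots\Phi^N_{n_N}$ for chains ending at $u$. In particular, $\cF_u$ is an irreducible $\cW$-module.
\end{lem}

\begin{proof}
The operators $u_{[k]}^{-1}T_k(x)$ and $\Phi(x)$ have coefficients in $\C[[\ep]]$, so it suffices to treat $\ep=0$. There each of them has the form $O(x)=\prod_i\Gamma^i_-[a_ix]\Gamma_+^i[b_i/x]$.

For either family and each $n\ge1$, the vectors $(\psi_na_i)_i$ span $\C^r$, and so do the vectors $(\psi_nb_i)_i$. For $T_k$ this follows from \eqref{ratio}. For $\Phi$ we have $Pa_i=\hbar w_{i-1}-w_i$ and $b_i=w_i^{-1}-w_{i-1}^{-1}$, where $w_0=1$, $w_r=z$ and the other $w_i\in\C^\times$ are arbitrary. The claim then follows from $z^n\ne\hbar^{rn}$ and $z^n\ne1$.

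Write $g^O_n=O_{-n}\ket0$. Modulo products of variables of lower degree, $g_n^O=\frac1n\sum_i(\psi_na_i)p_{i,n}$. Hence the products $g^{O_1}_{n_1}\cdots g^{O_N}_{n_N}$ with $n_1\ge\dots\ge n_N\ge1$ span the Fock space. Normal ordering shows that $O_{1,-n_1}\cdots O_{N,-n_N}\ket0$ equals this product plus a combination of products whose indices, once rearranged, strictly dominate $(n_1,\dots,n_N)$. Descending induction on the dominance order proves the first claim. The proof for covectors is the same, with $b_i$ in place of $a_i$.

Finally, a suitable product of lowering modes takes any nonzero vector to a nonzero multiple of $\ket0$, and $\ket0$ generates $\cF_u$.
\end{proof}

\begin{prop}\label{unique}
{\rm(i)} Every vertex operator is a scalar multiple of $\Phi(v)$.

{\rm(ii)} Suppose that on every $\cF_u$, possibly after extension of scalars, we are given operators $D_n$ $(n\in\Z)$ lowering the degree by $n$. Suppose that $D_{n+1}\Phi_j=-\Phi_{j+1}D_n$ for all admissible pairs and that $\bra0D_0\ket0=0$ for all $u$. Then all $D_n$ vanish.
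\end{prop}

\begin{proof}
(ii) We have $D_n\ket0=0$ for $n\ge0$. If $n=n_1+\dots+n_N$ with all $n_a\ge1$, then $n\ge N$, and
\[
D_n\Phi^1_{-n_1}\cdots\Phi^N_{-n_N}\ket0=\pm\Phi^1_{1-n_1}\cdots\Phi^N_{1-n_N}D_{n-N}\ket0=0 .
\]
By Lemma \ref{span}, $\bra0D_n=0$ for all $n$ and $u$. Moving $D_n$ to the left, we get $\bra0\Phi^1_{n_1}\cdots\Phi^N_{n_N}D_n=0$. The lemma now gives $D_n=0$.

(i) After subtracting a multiple of $\Phi(v)$, we may assume that the vacuum value is zero. Relation \eqref{VO} is symmetric in the two series, so the argument for (ii) applies with the $T_k$ in place of the $\Phi^a$.
\end{proof}

\section{Correlation Functions of $\Phi(v)$}

\subsection{The $K$-theoretic case}

In this subsection $u_1,\dots,u_r$ are nonzero multiples of independent variables, and we allow power series in $u_2/u_1,\dots,u_r/u_{r-1}$. Let $u'_i=m_iu_i$ with \emph{arbitrary} $m_i\in\C^\times$, and let $z$ stand for $m_1\cdots m_r$. Let $V^\circ(v)$ be the part of the sum $V(v)$ with $\nu_0=\nu_r=\emptyset$. Define $\cE_u^\circ$ and $\cA^\circ(v)$ as in \S3, with $\theta_0$ in place of $\theta$.

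\begin{prop}\label{Kth}
For generic $q_1,q_2$ there are graded isomorphisms $S_u^\circ:\cF_u\to\cE_u^\circ$, preserving the vacuum and depending only on the ratios $u_i/u_j$, such that for all $m_1,\dots,m_r$
\[
S^\circ_uV^\circ(v)=\bra0V^\circ(v)\ket0\;\cA^\circ(v)S^\circ_{u'}.
\]
\end{prop}

This is a reformulation of the main theorem of \cite{FOS}; see Appendix C.

\subsection{The elliptic case}

Fix a chain $u^{(0)},\dots,u^{(N)}$ and variables $v^{(1)},\dots,v^{(N)}$. The operator $V^a(v^{(a)})$ is a sum over partitions $\nu_i^a$ placed at points $v_i^{(a)}$, and
\begin{equation}\label{grid}
v^{(a)}_i/v^{(a)}_{i-1}=u^{(a)}_i/u^{(a-1)}_i .
\end{equation}
Let $\boldsymbol\nu_i=(\nu_i^1,\dots,\nu_i^N)$, an $N$-tuple placed at $\mathbf v_i=(v_i^{(1)},\dots,v_i^{(N)})$.

\begin{lem}\label{wick}
We have
\[
\prod_{a=1}^N\omega_{\nu^a}\cdot\frac{\bra0\Xi_{\nu^1}\cdots\Xi_{\nu^N}\ket0}{\bra0\Xi_\emptyset\cdots\Xi_\emptyset\ket0}
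=\prod_{i=1}^r\bigl(u^{(0)}_{i+1}/u^{(N)}_i\bigr)^{|\boldsymbol\nu_i|}\,
\theta_0\bigl[E_{\boldsymbol\nu_{i-1}\boldsymbol\nu_i}-E_{\boldsymbol\nu_i\boldsymbol\nu_i}\bigr].
\]
The same formula holds for the terms of a product of operators $V^\circ$, without admissibility.
\end{lem}

\begin{proof}
By \eqref{E}, the character $(U^*_{\nu^a_{i-1}}-U^*_{\nu^a_i})(\hbar U_{\nu^b_{i-1}}-U_{\nu^b_i})/P$ exceeds its value at empty partitions by
\begin{equation}\label{four}
E_{\nu^a_{i-1}\nu^b_i}-E_{\nu^a_i\nu^b_i}+E^*_{\nu^b_{i-1}\nu^a_i}-E^*_{\nu^b_{i-1}\nu^a_{i-1}} .
\end{equation}
The quotient of vacuum values is $\theta_0$ of the sum of \eqref{four} over all $i$ and all $a<b$. In the sum of the last terms we may replace $i-1$ by $i$, because $\mathbf v_r=z\mathbf v_0$, or, in the case of $V^\circ$, because $\boldsymbol\nu_0$ and $\boldsymbol\nu_r$ are empty.

For fixed $a<b$ the starred terms have total rank zero. By \eqref{flip} and \eqref{det}, removing their stars produces the factor
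\[
\prod_i\bigl(v^{(b)}_{i-1}/v^{(b)}_i\bigr)^{|\nu^a_i|}\bigl(v^{(a)}_i/v^{(a)}_{i+1}\bigr)^{|\nu^b_i|}.
\]
By \eqref{grid}, these factors change the weight $u^{(a-1)}_{i+1}/u^{(a)}_i$ of a box of $\nu^a_i$ into $u^{(0)}_{i+1}/u_i^{(N)}$. The terms with $a=b$ are supplied by $\omega_{\nu^a}$.
\end{proof}

The next theorem is fibre--base duality. We prove it by the trace method of \cite{FOS2}.

\begin{thm}\label{dual}
For every chain, as power series in $\ep$ and the ratios $v^{(a+1)}/v^{(a)}$,
\[
\bra0\Phi^1(v^{(1)})\cdots\Phi^N(v^{(N)})\ket0=\bra\emptyset\cA^1(v^{(1)})\cdots\cA^N(v^{(N)})\ket\emptyset .
\]
\end{thm}

\begin{proof}
The coefficients are rational in $q_1,q_2$, so we may take these generic. Let $V_i^\circ$ and $\cA_i^\circ$ be the operators of \S5.1 in rank $N$ for the pair $(\mathbf v_{i-1},\mathbf v_i)$, evaluated at $u_i^{(0)}$. Their parameter $z$ is $u_i^{(N)}/u_i^{(0)}$. By \eqref{grid}, $V_i^\circ$ is a sum over partitions $\la^1_i,\dots,\la_i^{N-1}$, with $\la^a_i$ placed at $u_i^{(a)}$. Summing Lemma \ref{wick} over all $\nu^a$ gives
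\begin{equation}\label{tr1}
\bra0V^1\cdots V^N\ket0=\Pi_1\cdots\Pi_r\,\tr\bigl(Q^d\cA_1^\circ\cdots\cA_r^\circ\bigr).
\end{equation}
Here $\Pi_i$ is the contribution of the variables $p_{i,n}$ to $\bra0\Xi_\emptyset\cdots\Xi_\emptyset\ket0$, and $\cE^\circ_{\mathbf v_r}$ is identified with $\cE^\circ_{\mathbf v_0}$ by the fixed point bases.

Now $\Pi_i$ is the vacuum value of a product of $N$ operators $V^\circ$ of rank one. Proposition \ref{Kth} in rank one gives
\[
\Pi_i=\sum\prod_{a=1}^{N-1}\bigl(v^{(a+1)}_{i-1}/v^{(a)}_i\bigr)^{|\la^a_i|}\prod_{a=1}^N\theta_0\bigl[E_{\la_i^{a-1}\la_i^a}-E_{\la_i^a\la_i^a}\bigr]=\bra0V_i^\circ\ket0,
\]
where $\la_i^0=\la_i^N=\emptyset$. Next apply Proposition \ref{Kth} in rank $N$. Since $S^\circ_{\mathbf v_r}=S^\circ_{\mathbf v_0}$, equation \eqref{tr1} becomes
\begin{equation}\label{tr2}
\bra0V^1\cdots V^N\ket0=\tr\bigl(Q^dV_1^\circ\cdots V_r^\circ\bigr).
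\end{equation}

We evaluate this trace term by term. Put $\la^a=(\la^a_1,\dots,\la^a_r)$ and $G=\sum_{a=1}^N(E_{\la^{a-1}\la^a}-E_{\la^a\la^a})$. Apply Lemma \ref{wick} with $r$ and $N$ exchanged. Relative to the term with all partitions empty, the coefficient after normal ordering is
\[
\prod_{a=1}^{N-1}\bigl(v^{(a+1)}/zv^{(a)}\bigr)^{|\la^a|}\,\theta_0[G].
\]
For a single boson,
\[
\tr\bigl(Q^d\Gamma_-[E]\Gamma_+[F]\bigr)=(Q;Q)_\infty^{-1}\,\theta_0\bigl[-QEF/(1-Q)\bigr].
\]
For the $a$-th boson we have $E=(\hbar U_{\la^{a-1}}-U_{\la^a})/P$ and $F=U^*_{\la^a}-U^*_{\la^{a-1}}$. As in \eqref{four}, the sum of $-EF$ over $a$ exceeds its value at empty partitions by $G+G^*$. By \eqref{flip}, taking the trace therefore turns $\theta_0[G]$ into $\theta[G]$.

So \eqref{tr2} equals $\bra\emptyset\cA^1\cdots\cA^N\ket\emptyset$ times the term with all partitions empty. That term is a product over the $N$ bosons, and its $a$-th factor is a fixed function of $(u^{(a-1)},u^{(a)})$. The case $N=1$ shows that this factor is $Z(u^{(a-1)},u^{(a)})$.
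\end{proof}

\section{The Elliptic AGT Correspondence}

Call a partition \emph{balanced} if the contents $j-i$ of its boxes fall equally often into each class modulo $r$. Put
\[
C=(Q;Q)_\infty^r\sum_{\la\ \mathrm{balanced}}c_\la\,Q^{|\la|/r}\ \in\ 1+Q\,\C[[Q]].
\]

\begin{thm}\label{main}
For each weight $u$ there is a unique graded isomorphism $S_u:\cF_u\to\cE_u$ with $S_u\ket0=\ket\emptyset$ and
\begin{equation}\label{main1}
S_u\Bigl(\sum_{k\in\Z}T_{k,n}(-y)^{-k}\Bigr)S_u^{-1}=C\,W_n(y)\qquad(n\in\Z).
\end{equation}
Thus the Laurent coefficients of $C\,W_n(y)$ define an action of $\cW$ on $\cE_u$, and $\cE_u$ is the irreducible Fock module. For every admissible pair,
\begin{equation}\label{main2}
S_u\,\Phi(v)\,S_{u'}^{-1}=\cA(v).
\end{equation}
Thus the elliptic Ext operator is the unique vertex operator with vacuum value $1$.
\end{thm}

\begin{proof}
\emph{Step 1: construction of $S_u$.} To each vector $\Phi^1_{j_1}\cdots\Phi^N_{j_N}\ket0\in\cF_u$ associate the vector $\cA^1_{j_1}\cdots\cA^N_{j_N}\ket\emptyset\in\cE_u$, and do the same for covectors. By Theorem \ref{dual}, this preserves all pairings between vectors and covectors.

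In a fixed degree, choose among these vectors and covectors bases of $\cF_u$ and of its dual, which is possible by Lemma \ref{span}. Their matrix of pairings is invertible. Since $\cF_u$ and $\cE_u$ have the same graded dimension, the associated vectors and covectors are bases too. Let $S_u$ match the chosen bases. Pairing with the chosen covectors shows that $S_u$ sends \emph{every} vector $\Phi^1_{j_1}\cdots\Phi^N_{j_N}\ket0$ to its associate. This gives \eqref{main2}.

\emph{Step 2: the vacuum eigenvalues.} Put $t_k(u)=\bra0T_{k,0}\ket0$, and define $\vartheta_k(u)$ by
\[
\prod_i\theta(u_i/y)=\sum_k\vartheta_k(u)(-y)^{-k}.
\]
Both are homogeneous of degree $k$ in $u$, and $\vartheta_{k+r}=Q^k\det u\cdot\vartheta_k$. We claim that $t_k=C\vartheta_k$.

Fix $u$, and let $u'$ vary subject to $\det u'=z\det u$. By \eqref{VO} and \eqref{main2},
\[
t_k(u')=-\bra0T_{k,1}S_u^{-1}\cA_{-1}\ket\emptyset,\qquad
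\cA_{-1}\ket\emptyset=\sum_{i=1}^r\frac{\prod_j\theta(u'_j/\hbar u_i)}{\theta[E_{\square_i\square_i}]}\ket{\square_i},
\]
where $\square_i$ is the tuple with the single box $u_i$. Hence $t_k(u')=\sum_{l=k}^{k+r-1}\beta_l\vartheta_l(u')$, with $\beta_l\in\LL$ independent of $u'$. Multiplying $u'$ by an $r$-th root of unity preserves $\det u'$. Averaging over these roots gives $t_k(u')=\beta_k\vartheta_k(u')$, and by homogeneity this holds for every weight.

Each coefficient of this identity in $\ep$ is a Laurent polynomial in the numbers $\ep^{-i}u'_i$. Divide by $u'_{[k]}$ and take constant terms. By \eqref{term} the left side gives the sum over balanced partitions. By the Jacobi triple product the right side gives $\beta_k(Q;Q)_\infty^{-r}$. So $\beta_k=C$.

\emph{Step 3: the currents.} Over $\C(y)((\ep))$ consider
\[
D_n=C\,S_u^{-1}W_n(y)S_u-\sum_kT_{k,n}(-y)^{-k}.
\]
The sum converges because $u_{[k]}$ has order $k(k+1)/2$ in $\ep$. By Theorems \ref{geo} and \ref{free} and by \eqref{main2}, we have $D_{n+1}\Phi_j=-\Phi_{j+1}D_n$. By \eqref{Wvac} and Step 2, $\bra0D_0\ket0=0$. Proposition \ref{unique}(ii) gives $D_n=0$, which is \eqref{main1}.

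The uniqueness of $S_u$ and the irreducibility follow from Lemma \ref{span}. The last assertion follows from Proposition \ref{unique}(i).
\end{proof}

\section{Instanton Calculus in the 6d Quiver Gauge Theories}

\subsection{Conformal blocks}

The operators $\Phi$ and $\cA$ do not change when $u$ and $u'$ are multiplied by a common $m\in\C^\times$. Hence $S_{mu}=S_u$, and Theorem \ref{main} applies to traces as well as to vacuum values.

\begin{cor}
Suppose that a chain satisfies $u^{(N)}=mu^{(0)}$, and put $v^{(N+1)}=sv^{(1)}$. Then
\[
\tr\bigl(s^d\,\Phi^1(v^{(1)})\cdots\Phi^N(v^{(N)})\bigr)
=\sum_{\la^1,\dots,\la^N}\ \prod_{a=1}^N\Bigl(\frac{v^{(a+1)}}{zv^{(a)}}\Bigr)^{|\la^a|}\frac{\theta[E_{\la^{a-1}\la^a}]}{\theta[E_{\la^a\la^a}]},
\]
where $\la^a$ is placed at $u^{(a)}$ and $\la^0$ has the same shape as $\la^N$. In particular, for $N=1$ and $m^r=z$,
\[
\tr\bigl(s^d\Phi(v)\bigr)=\sum_{n\ge0}(s/z)^n\sum_{|\la|=n}\frac{\theta[mE_{\la\la}]}{\theta[E_{\la\la}]} .
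\]
\end{cor}

The first sum is the instanton partition function of the 6d circular quiver with $N$ nodes $U(r)$. At $s=0$ it becomes that of the linear quiver \cite{HKLV,HI}. Admissibility with a common $z$ is the anomaly cancellation condition of these theories. The second formula expresses the elliptic genera of $\mathfrak M(r,n)$ as a one-point block on the torus.

\subsection{Analytic continuation in the gauge couplings}

\begin{cor}
For generic $u\in(\C^\times)^r$ and generic $Q$ with $0<|Q|<1$, the operators $W_n(y)$ are holomorphic in $y\in\C^\times$. The formal series
\[
C^{-N}\bra0T_{k_1,n_1}\cdots T_{k_N,n_N}\ket0
\]
converge for small $\ep\ne0$. They extend to meromorphic functions on $\{0<|Q|<1\}\times(\C^\times)^r$ which are symmetric in $u_1,\dots,u_r$.
\end{cor}

\begin{proof}
By \eqref{main1} and \eqref{period}, each matrix element of $W_n(y)$ is a linear combination of the $r$ independent theta series
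\[
\sum_{j\in\Z}Q^{kj+rj(j-1)/2}(z^n\det u)^j(-y)^{-k-rj}\qquad(0\le k<r),
\]
and the coefficients are the matrix elements of $C^{-1}S_uT_{k,n}S_u^{-1}$. Evaluate at $r$ generic values of $y$ and apply Cramer's rule. This shows that the coefficients are expansions of meromorphic functions, so the identity holds analytically. The symmetry follows because \eqref{W} is symmetric in the $u_i$.
\end{proof}

\subsection{The Jordan quiver}

Let $T^{\rm KO}(v)$ be the generating function of \cite[\S5.2]{KO}. We take its parameters $q,t,p$ multiplicatively independent and its instanton parameter $\mathfrak q$ formal.

\begin{cor}
Put $Q=p\mathfrak q$. The Fock space has a basis $\ket\la$, with covectors normalized by $\langle\la|\mu\rangle=\delta_{\la\mu}N^\theta_{\la\la}(1;Q)$, in which
\[
\frac{\bra\la T^{\rm KO}(v)\ket\mu}{\bra0T^{\rm KO}(v)\ket0}=p^{|\mu|}\,v^{|\la|-|\mu|}\,N^\theta_{\mu\la}(p^{-1};Q).
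\]
\end{cor}

\begin{proof}
Take $r=1$ and $(q_1,q_2,z)=(q,t^{-1},p^{-1})$. By \eqref{det}, $\omega_\nu=\mathfrak q^{|\nu|}\mathcal Z_\nu^{\widehat A_0}(t,q^{-1},p)$ in the notation of \cite{KO}. With $\nu$ placed at $v$, we have
\[
\Xi_\nu={:}\prod_{\chi\in\Add\nu}\Xi_\emptyset(\chi)\prod_{\chi\in\Rem\nu}\Xi_\emptyset(q\chi/t)^{-1}{:}\,.
\]
Writing $\Xi_\emptyset(v)={:}\exp\sum_{n\neq0}y_nv^{-n}{:}$, we find
\[
[y_n,y_{-n}]=-\frac1n\,\frac{(1-(pq/t)^n)(1-p^{-n})}{(1-q^n)(1-t^{-n})}.
\]
These are the formulas defining $T^{\rm KO}$. So $V(v)$ is a constant multiple of $T^{\rm KO}(v)$, and \eqref{main2} applies.
\end{proof}

\noindent{\it Remark.} At $Q=0$ this basis reduces to the one in Proposition \ref{Kth}, which consists of multiples of Macdonald functions. It is therefore an elliptic deformation of the Macdonald basis inside the ordinary Fock space of one boson.

\appendix

\section{Proof of Theorem \ref{geo}}

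We must show that $W_{n+1}(y)\cA=-z^n\cA W_n(y)$. By analytic continuation we may take $Q,y,u,u'$ generic, subject to $\det u'=z\det u$.

\subsection*{One Hecke operator}

By \eqref{E},
\[
E_{\la,\mu+\chi}=E_{\la\mu}+\chi U_\la^*,\qquad E_{\la+\chi,\mu}=E_{\la\mu}+(\hbar\chi U_\mu^*)^*.
\]
Put $\kappa=(-\hbar\chi)^{-r}\det u$. Applying these rules and \eqref{flip} to $\cA$ and to the pairing, we get
\begin{align*}
\bra\la\cA\ket{\mu+\chi}&=\Theta_\la(\chi)\bra\la\cA\ket\mu,&
\bra\la e_\chi&=-\kappa\res_{x=\chi}\Theta_\la(\hbar x)\,\bra{\la-\chi},\\
\bra{\la+\chi}\cA\ket\mu&=z\kappa\,\Theta_\mu(\hbar\chi)\bra\la\cA\ket\mu,&
\bra\la f_\chi&=-\kappa^{-1}\res_{x=\chi}\Theta_\la(x)^{-1}\bra{\la+\chi}.
\end{align*}
Consider matrix elements between fixed $\bra\la$ and $\ket\mu$. The four formulas give the following.
\begin{itemize}
\item $\Theta(x)\cA\Theta(x)^{-1}$ is multiplied by $z^{-1}$ under $x\mapsto Qx$. Its residues are $\cA e_\chi$ at $x=\chi\in\Add\mu$, and $-z\,e_\chi\cA$ at $x=\hbar\chi$ with $\chi\in\Rem\la$.
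\item $\Theta(x)^{-1}\cA\Theta(\hbar x)$ is multiplied by $z\hbar^{-r}$. Its residues are $\cA f_\chi$ at $x=\chi\in\Rem\mu$, and $-z^{-1}f_\chi\cA$ at $x=\chi\in\Add\la$.
\end{itemize}
Let $g$ have simple poles $w$, taken modulo $Q^\Z$ and distinct from the poles just listed. The residues of an elliptic function sum to zero. So if $g(Qx)=zg(x)$, then
\begin{equation}\label{Ae}
\sum_\chi g(\chi)\,\cA e_\chi=z\sum_\chi g(\hbar\chi)\,e_\chi\cA-\sum_w(\res_wg)\,\Theta(w)\cA\Theta(w)^{-1},
\end{equation}
and if $g(Qx)=\hbar^rz^{-1}g(x)$, then
\begin{equation}\label{Af}
\sum_\chi g(\chi)\,f_\chi\cA=z\sum_\chi g(\chi)\,\cA f_\chi+z\sum_w(\res_wg)\,\Theta(w)^{-1}\cA\Theta(\hbar w).
\end{equation}

\subsection*{The operators $L_n$ and $R_n$}

We claim that for all $n$
\begin{align}
\cA L_n(y)\Theta(y)&=z^nL_n(y/\hbar)\,\cA\,\Theta(y)-z^{n-1}L_{n-1}(y)\Theta(y)\,\cA,\label{AL}\\
\Theta(y)R_n(y)\cA&=z^n\Theta(y)\,\cA\,R_n(y)+z^n\cA\,\Theta(\hbar y)R_{n-1}(\hbar y).\label{AR}
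\end{align}
Both are trivial for $n\le0$. For \eqref{AL} with $n\ge1$, put
\[
I_j=\sum\varphi_n(\chi_1,\dots,\chi_j,\hbar\chi_{j+1},\dots,\hbar\chi_n;y,z)\;e_{\chi_n}\cdots e_{\chi_{j+1}}\,\cA\,e_{\chi_j}\cdots e_{\chi_1}.
\]
Then $I_n=\cA L_n(y)$ and $I_0=L_n(y/\hbar)\cA$. As a function of its $j$-th argument, $\varphi_n$ has multiplier $z$, so \eqref{Ae} applies to the sum over $\chi_j$. The possible poles $w$ are the following.
\begin{itemize}
\item $w=\chi_{j+1}$, if $j<n$. This box is addable for the covector standing to the left of $\cA$, so $\Theta(w)$ vanishes there.
\item $w=\hbar\chi_{j-1}$, if $j>1$. The box $\chi_{j-1}$ is removable for the vector on which $e_{\chi_j}$ acts, so $\Theta(w)^{-1}$ vanishes there.
\item $w=y$, if $j=1$. The residue is $\varphi_{n-1}(\chi_2,\dots,\chi_n;y,z)$.
\end{itemize}
Hence $I_j=zI_{j-1}$ for $j>1$, and $I_1=zI_0-L_{n-1}(y)\Theta(y)\cA\Theta(y)^{-1}$. This proves \eqref{AL}.

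For \eqref{AR}, put
\[
I'_j=\sum\varphi_n(\chi_1,\dots,\chi_n;y,\hbar^r/z)\;f_{\chi_1}\cdots f_{\chi_j}\,\cA\,f_{\chi_{j+1}}\cdots f_{\chi_n},
\]
and apply \eqref{Af} to the sum over $\chi_j$. The pole $w=\chi_{j+1}/\hbar$ is cancelled by the zero of $\Theta(\hbar w)$ on the right. The pole $w=\hbar\chi_{j-1}$ is cancelled by the zero of $\Theta(w)^{-1}$ on the left. For $j=1$ the residue at $w=y$ is $\varphi_{n-1}(\chi_2,\dots,\chi_n;\hbar y,\hbar^r/z)$. Hence $I'_j=zI'_{j-1}$ for $j>1$, and $I'_1=zI_0'+z\Theta(y)^{-1}\cA\Theta(\hbar y)R_{n-1}(\hbar y)$. This proves \eqref{AR}.

\subsection*{The currents}

Put $y_b=\hbar^{-b}y$, $c=(-y)^{-r}\det u$, and
\[
\alpha_{a,b}=L_a(y_b)\Theta(y_b)\,\cA\,R_b(y_b),\qquad \beta_{a,b}=L_a(y_{b+1})\,\cA\,\Theta(y_b)R_b(y_b).
\]
These vanish if $a<0$ or $b<0$. By \eqref{AR},
\[
W_{n+1}(y)\cA=c\sum_b(-z)^b\bigl(\alpha_{b-n-1,b}+\beta_{b-n-1,b-1}\bigr)=c\sum_b(-z)^b\bigl(\alpha_{b-n-1,b}-z\beta_{b-n,b}\bigr).
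\]
By \eqref{AL} and $\det u'=z\det u$,
\[
\cA W_n(y)=cz\sum_b(-1)^b\bigl(z^{b-n}\beta_{b-n,b}-z^{b-n-1}\alpha_{b-n-1,b}\bigr).
\]
The first expression is $-z^n$ times the second. \qed

\section{Proof of Theorem \ref{free}}

The coefficients of the identity are Laurent polynomials in $m_i=u'_i/u_i$. So we may assume that $q_1,q_2,m_1,\dots,m_r$ are multiplicatively independent.

For a character $E$ involving $\sigma$, let $(E)_0$ be obtained by keeping the terms whose colour is divisible by $r$ and setting $\sigma^r=z^{-1}$. Put $\bU_\nu=\sum_{i=1}^r\sigma^iU_{\nu_i}$. Then $(\sigma^{-l}\bU_\nu)_0=U_{\nu_l}$ for all $l\in\Z$. We write a box $w$ of $\nu_l$ as $\xi=w\sigma^l$.

\subsection*{Normal ordering}

The sums over $i$ in the contractions of $Y_l^\pm$ with $\Xi_\nu$ telescope, and give
\begin{equation}\label{YX}
Y_l^+(w)\,\Xi_\nu=\theta_0[U_{\nu_l}/w]\,\Xi_\nu Y_l^+(w),\qquad
\Xi_\nu Y_l^-(w)=\theta_0[wU_{\nu_l}^*]\,Y_l^-(w)\,\Xi_\nu .
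\end{equation}
The ratio of these two rational functions is $-v_l/w$, while $u_{[l]}/u'_{[l]}=v/v_l$. So exchanging $Y_l(w)$ with $\Xi_\nu$ gives the factor $-v/w$. Since $\tU_\la$ has rank $1$ and determinant $x\sigma^k$, exchanging $Y[\tU_\la]$ with $\Xi_\nu$ gives $-v/x$. Therefore $T_k(x)V(v)$ and $-(v/x)V(v)T_k(x)$ are the expansions, in $v/x$ and in $x/v$, of the same sum
\[
\sum_{\la,\nu}\rho_{\la\nu}\;{:}Y[\tU_\la]\,\Xi_\nu{:}\,,\qquad
\rho_{\la\nu}=c_\la\,\omega_\nu\,\theta_0\bigl[(\tU_\la^*\bU_\nu)_0\bigr].
\]
It remains to show that the poles of this sum in $x\in\C^\times$ cancel.

Expand $(\tU_\la^*\bU_\nu)_0$ by the second expression in \eqref{U}. Its terms are indexed by pairs $(\chi,\xi)$ of addable or removable boxes of $\la$ and $\nu$ having the same colour $l\in\Z$. The monomial of a pair, even modulo powers of $\hbar$, determines $l$ and the diagonal of $\xi$. A diagonal contains at most one addable or removable box, so these monomials are distinct.

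Hence all poles are simple, and they come in pairs. For $\chi\in\Add\la$ and $\xi=w\sigma^l\in\Add\nu$ of colour $l$, both $\rho_{\la,\nu+\xi}$ and $\rho_{\la+\chi,\nu}$ have a pole where $s=\hbar\xi/\chi$ equals $1$, and $\rho_{\la\nu}$ is regular there. We have $\Xi_{\nu+\xi}={:}\Xi_\nu J_l(w){:}$, and at $s=1$ also $Y[\tU_{\la+\chi}]=\mathfrak q_l\,{:}Y[\tU_\la]J_l(w){:}$. So it suffices to show that $\rho_{\la,\nu+\xi}+\mathfrak q_l\,\rho_{\la+\chi,\nu}$ is regular at $s=1$.

\subsection*{Cancellation of residues}

The characters $G_1=(P^*\chi\tU_\la^*)_0$ and $G_2=(\tP\xi^{-1}\bU_\nu)_0$ each contain $1$ with coefficient one, and
\[
\frac{\rho_{\la,\nu+\xi}}{\rho_{\la\nu}}=\frac{\omega_{\nu+\xi}}{\omega_\nu}\,\theta_0[-sG_1],\qquad
\frac{\rho_{\la+\chi,\nu}}{\rho_{\la\nu}}=\frac{c_{\la+\chi}}{c_\la}\,\theta_0[-sG_2].
\]
The cancellation therefore follows from the two formulas
\begin{equation}\label{two}
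\frac{c_{\la+\chi}}{c_\la}=\gamma\,\theta_0[1-G_1],\qquad
\frac{\omega_{\nu+\xi}}{\omega_\nu}=-\mathfrak q_l\,\gamma\,\theta_0[1-G_2],
\end{equation}
in which $\gamma=\theta_0[P^*(1-\sigma^{-1})_0-1]$.

For the first, let $\widetilde E_{\la\la}$ be the tangent character formed with $(q_3,q_4)$. The function $\theta_0[-P^*w]=\zeta(1/w)$ is invariant under $w\mapsto\hbar/w$. So by \eqref{det} and \eqref{T}, $c_\la=\theta_0[-P^*(H)_0]$ for any $H$ that has no terms of colour $0$ and satisfies $H+\hbar H^*=\widetilde E_{\la\la}$. Adding $\chi$ increases $\widetilde E_{\la\la}$ by
\[
\chi\tU_\la^*+\hbar\chi^{-1}\tU_\la-\tP^*=H'+\hbar H'^*,\qquad H'=\chi\tU_\la^*-1+\sigma^{-1}.
\]
Since $H'$ has no terms of colour $0$, the first formula follows.

For the second, $\sum_i(E_{\nu_{i-1}\nu_i}-E_{\nu_i\nu_i})$ equals $\bigl((1-\sigma^{-1})\bU_\nu^*\bU_\nu\bigr)_0/P$ up to a term independent of $\nu$. Adding $\xi$ increases it by
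\[
G-1-\bigl(\hbar^{-1}(1-\sigma^{-1})\xi^{-1}\bU_\nu\bigr)_0+P^*(1-\sigma^{-1})_0,\qquad G=1+w\bigl(U^*_{\nu_{l-1}}-U^*_{\nu_l}\bigr).
\]
The character $G$ does not contain $1$, and has rank $1$ and determinant $m_l$. So $\theta_0[G]=-m_l\theta_0[G^*]$, where $G^*=1-((1-\sigma)\xi^{-1}\bU_\nu)_0$. The second formula now follows from $(1-\sigma)+\hbar^{-1}(1-\sigma^{-1})=\tP$ and $m_lu_{l+1}/u'_l=\mathfrak q_l$. \qed

\medskip
\noindent{\it Remark.} Two terms whose poles cancel have the same total number of boxes of each colour modulo $r$. So \eqref{VO} remains true if we discard, from both $T_k$ and $V$, all terms having a box of colour divisible by $r$.

\section{Proof of Proposition \ref{Kth}}

We first state the theorem of \cite{FOS} in our notation. Put
\begin{align*}
\Lambda_i(w)&=u_i\prod_{j=1}^{i-1}\Gamma_-^j[(\hbar^{-1}-1)w]\cdot\Gamma_-^i[-w]\,\Gamma_+^i[P/w],\\
X^{(k)}(w)&=\sum_{1\le i_1<\dots<i_k\le r}{:}\Lambda_{i_1}(w)\Lambda_{i_2}(\hbar w)\cdots\Lambda_{i_k}(\hbar^{k-1}w){:}\,.
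\end{align*}
These are the currents of \cite[\S2.2]{FOS}, with $(q_1,q_2)=(q,t^{-1})$ and $p_{j,n}=(t^{-n}-1)(t/q)^{(j-1)n/2}a^{(j)}_{-n}$.

\begin{thm}[{\cite[Definition 1.1, Theorem 1.2]{FOS}}]\label{fos}
For generic $q_1,q_2,u,u'$ there is a unique operator $\mathcal V(x)$ from $\cF_{u'}$ to $\cF_u$ with $\bra0\mathcal V(x)\ket0=1$ and
\begin{equation}\label{muk}
(1-x/w)\,X^{(k)}(w)\mathcal V(x)=(1-\hbar^{-k}x/w)\,\mathcal V(x)X^{(k)}(w)\qquad(1\le k\le r).
\end{equation}
Let $\ket{K_\la(u)}$ and $\bra{K_\la(u)}$ be the integral forms of the generalized Macdonald functions, which are mutually orthogonal eigenbases of the zero mode of $X^{(1)}$. Then
\[
\bra{K_\la(u)}\mathcal V(x)\ket{K_\mu(u')}=a_\la(u)\,b_\mu(u')\,(\det u')^{|\la|}x^{|\la|-|\mu|}\prod_{i,j=1}^rN_{\la_i\mu_j}(\hbar u_i/u'_j),
\]
where $a_\la(u)$ is a signed monomial in $q^{1/2},t^{1/2},u$, and $b_\mu(u')$ is a signed monomial in $q^{1/2},t^{1/2},u'$.
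\end{thm}

We check that $V^\circ(v)$ satisfies \eqref{muk} with $x=\hbar v$. Since the identity is Laurent polynomial in the $m_i$, we may take these generic.

Let $T_k^\circ(x)$, $1\le k\le r$, be the part of \eqref{T} with no box of colour divisible by $r$. Its partitions are those with at most $k$ rows and $r-k$ columns, and they have $c_\la=1$. By \eqref{ratio} and \eqref{root},
\[
Y_k(x)=Y_0^-(x)\,{:}\Lambda_1(\hbar^{1-k}x)\cdots\Lambda_k(x){:}\,Y_0^+(\hbar^{-k}x),\qquad
\Lambda_{i+1}(w)=\mathfrak q_i\,{:}\Lambda_i(w)J_i(w/\hbar){:}\,.
\]
By \eqref{term}, the $i$-th row of $\la$ raises the index of the factor $\Lambda_{k+1-i}(\hbar^{1-i}x)$ by the length of that row. Hence
\[
T_k^\circ(x)=Y_0^-(x)\,X^{(k)}(\hbar^{1-k}x)\,Y_0^+(\hbar^{-k}x).
\]
By the remark in Appendix B, $T^\circ_k(x)V^\circ(v)=-(v/x)V^\circ(v)T^\circ_k(x)$. Move $Y_0^-$ to the left and $Y_0^+$ to the right by \eqref{YX}, where now $U_{\nu_0}=v$, and cancel them. The result is
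\[
(1-\hbar^kv/x)\,X^{(k)}(\hbar^{1-k}x)V^\circ(v)=(1-v/x)\,V^\circ(v)X^{(k)}(\hbar^{1-k}x),
\]
which is \eqref{muk}. Thus $V^\circ(v)=\bra0V^\circ(v)\ket0\,\mathcal V(\hbar v)$.

The product of Nekrasov functions in Theorem \ref{fos} is $\theta_0[E_{\la\mu}^*]$. By \eqref{det}, $\det E_{\la\mu}$ is the product of $(\det u')^{|\la|}(\det u)^{-|\mu|}$, a factor depending only on $(\la,u)$, and a factor depending only on $(\mu,u')$. Using \eqref{flip} and $\det u=z^{-1}\det u'$, we obtain
\begin{equation}\label{KK}
\bra{K_\la(u)}\mathcal V(\hbar v)\ket{K_\mu(u')}=a'_\la(u)\,b'_\mu(u')\,v^{|\la|}(zv)^{-|\mu|}\,\theta_0[E_{\la\mu}]
\end{equation}
with new monomials $a'_\la(u)$ and $b'_\mu(u')$. By continuity this holds for all $m_i\in\C^\times$.

When $u'=u$, only $\nu=\emptyset$ contributes to $V^\circ$, because $E_{\nu_{i-1}\nu_i}$ contains $1$ if $\nu_{i-1}=\emptyset\ne\nu_i$. Then $V^\circ$ consists of creation operators, and its part of degree zero is the identity. So \eqref{KK} gives $\langle K_\la(u)|K_\la(u)\rangle=a'_\la(u)b'_\la(u)\theta_0[E_{\la\la}]$. It follows that the maps
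\[
S^\circ_u:\ket{K_\la(u)}\mapsto b'_\la(u)\ket\la
\]
carry $\mathcal V(\hbar v)$ to $\cA^\circ(v)$.

Finally, $(S^\circ_{u'})^{-1}\ket\mu$ is the multiple of $\ket{K_\mu(u')}$ on which $\bra0\mathcal V(\hbar v)$ takes the value $(zv)^{-|\mu|}\theta_0[E_{\emptyset\mu}]$, which is nonzero for generic $m_i$. This description does not change when $u$ and $u'$ are multiplied by a common scalar. So $S^\circ_u$ depends only on the ratios $u_i/u_j$. \qed

\end{document}
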